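\documentclass{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\hC}{\hat{\CC}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ol}{\overline}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Images of a multiplane lens]{On the number of images produced by a multiplane gravitational lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximal number of images of a point source lensed by point masses in $K$ planes, with $g_j$ masses in the $j$th plane. For $K=1$ this number is known to be linear in the number of masses, while for $K\geq 2$ the known upper bounds are quadratic in each $g_j$. We show that for every $K$ the maximal number of images grows linearly in each $g_j$ when the others are held fixed. For two planes with $g_1\leq g_2$ we prove the stronger bound $(13g_1+20)g_1g_2$, where the previous bounds have order $g_1^2g_2^2$. The two-plane bound rests on a substitute for Fatou's theorem for anti-holomorphic correspondences, in which the critical points lying over infinity are not counted.
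\end{abstract}

\subjclass[2020]{30C15, 85A04, 14P05, 57K10}

\maketitle

\section{Introduction}

Consider $K$ lens planes between an observer and a point source $y\in\CC$. The $j$th plane contains $g_j\geq1$ masses $\mu_{jl}>0$ at distinct points $\xi_{jl}\in\CC$. A light ray that crosses the planes at $x_1,\dots,x_K$ reaches the source when
\be\label{eq:lens}
x_{j+1}=x_1-\sum_{k=1}^{j}\beta_{k,j+1}\,\ol{\rho_k(x_k)}\quad(1\leq j\leq K),\qquad x_{K+1}=y,
\qquad\text{where }\ \rho_k(x)=\sum_{l=1}^{g_k}\frac{\mu_{kl}}{x-\xi_{kl}}.
\ee
The constants depend on the distances between the planes. They satisfy $\beta_{k,K+1}=1$ and $0<\beta_{k,j}<1$ for $k<j\leq K$, see \cite{PLW}. A solution of \eqref{eq:lens} is called an \emph{image}. It is \emph{nondegenerate} if the real Jacobian of the system does not vanish there, that is, if its magnification is finite. For almost every $y$, all images are nondegenerate. We write $N(g_1,\dots,g_K)$ for the largest possible number of nondegenerate images.

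For one plane, Khavinson and Neumann \cite{KN} proved that $N(g)\leq 5g-5$ for $g\geq2$, and examples of Rhie \cite{Rhie} attain this bound. The problem of estimating $N$ for several planes goes back to Petters \cite{Pet95}, \cite{Pet97}. The known lower bounds are linear in each $g_j$. Petters \cite{Pet95} showed that a generic source has at least $\prod(g_j+1)$ images, and Keeton, Lundberg and Perry \cite{KeLP} constructed lenses with $\prod(5g_j-5)$ images when all $g_j\geq2$.

The known upper bounds are much larger. Petters \cite{Pet97} treated the case of one mass in each plane. Perry \cite{Perry} proved for generic lenses the bound $E^2+O^2$, where $E$ and $O$ are the sums of the coefficients of even and of odd degree in $\prod(1+g_jZ)$. An \cite{An} recently lowered Perry's bound using mixed volumes, obtaining in particular $N(1,\dots,1)\leq2\cdot3^{K-1}$. These estimates count all solutions of a complexified system, and so they grow quadratically in each $g_j$. This leaves open the following basic question, cf. \cite{Perry}, \cite{KeLP}.

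\begin{prob}[Linear growth of the number of images]\label{prob:linear}
Let $K\geq2$. Does $N(g_1,\dots,g_K)$ grow linearly in each $g_i$ when the other $g_j$ are held fixed?
\end{prob}

We answer this question in the affirmative. Our first main result concerns two planes, where we obtain a bound that is effective for all values of $g_1$ and $g_2$.

\begin{thm}\label{thm:two}
For all $g_1,g_2\geq1$,
\[
N(g_1,g_2)\leq\bigl(13\min\{g_1,g_2\}+20\bigr)\,g_1g_2 .
\]
\end{thm}

The earlier upper bounds exceed the lower bound $25(g_1-1)(g_2-1)$ by a factor of order $g_1g_2$. Theorem \ref{thm:two} reduces this factor to one of order $\min\{g_1,g_2\}$. Our second main result applies to any number of planes.

\begin{thm}\label{thm:general}
Let $1\leq i\leq K$ and put $P_i=\prod_{j\neq i}(g_j+1)$. Then
\[
N(g_1,\dots,g_K)\leq(4P_i^2+1)\,P_i^2\,(g_i+1).
\]
\end{thm}

Together with Petters' lower bound $P_i(g_i+1)$, this settles Problem \ref{prob:linear}.

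\begin{cor}
If $K$ and the numbers $g_j$ with $j\neq i$ are fixed, then $N(g_1,\dots,g_K)/g_i$ stays between two positive constants.
\end{cor}

Neither theorem requires the masses to be in general position. We do not determine the exact value of $N$, and we do not know whether the factor $\min\{g_1,g_2\}$ in Theorem \ref{thm:two} can be replaced by a constant.

\subsection{Zeros of polyanalytic polynomials}

Let $f(z,w)$ be a polynomial of bidegree $(n,m)$, that is, of degree $n$ in $z$ and $m$ in $w$. A zero of $f(z,\ol z)$ is \emph{sense-preserving} if $|f_z|>|f_w|$ there, \emph{sense-reversing} if $|f_z|<|f_w|$, and \emph{nondegenerate} in either case. Lundberg, Rosen and Zhang \cite{LRZ} recently proved that if $n>m\geq1$ and the zeros are finite in number, then there are at most
\be\label{eq:LRZ}
(4m+1)n-5m
\ee
of them. The lens equation \eqref{eq:lens} can be written as $f(x_1,\ol{x_1})=0$ with $f$ of bidegree $(E,O)$ \cite{Perry}. For $K\geq2$, both $E$ and $O$ grow with every $g_j$, so the direct application of \eqref{eq:LRZ} still gives a bound that is quadratic in each $g_j$. For two planes it has order $g_1g_2\max\{g_1,g_2\}$.

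To prove Theorem \ref{thm:two} we need an estimate that is sensitive to the behavior of $f$ at infinity. Write $f=a(w)z^n+\cdots$, and let $\phi_1(w),\dots,\phi_n(w)$ be the roots of $f(\cdot,w)$. The \emph{discriminant} of $f$ is the polynomial
\be\label{eq:disc}
D(w)=a(w)^{2n-2}\prod_{i<j}\bigl(\phi_i(w)-\phi_j(w)\bigr)^2 ,
\ee
which up to sign is the Sylvester resultant of $f$ and $f_z$ divided by $a(w)$. For generic $f$, its degree is $2m(n-1)$, the number of critical points of the function $w$ on the curve $f=0$. The degree drops when critical points escape to $w=\infty$.

\begin{thm}\label{thm:Fatou}
Let $f$ have bidegree $(n,m)$ with $n>m\geq1$, and let the coefficient of $z^nw^m$ be nonzero. Suppose that $D\not\equiv0$, and put $c=\deg D$. Then $f(z,\ol z)$ has at most $c+m+2m^2$ sense-reversing zeros, and at most
\be\label{eq:Fatou}
2c+n+m+4m^2
\ee
nondegenerate zeros in all.
\end{thm}

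\subsection{Proof techniques}

Theorem \ref{thm:Fatou} has a parallel in the paper of Khavinson, Lundberg and Perry \cite{KLP} on the equation $p(z)\ol{q(z)}=1$ with $q$ linear. Following \cite{KS} and \cite{KN}, they bound the solutions of one orientation by the number of critical points of a rational map, using Fatou's theorem, and they recover the other orientation from the argument principle. Their key observation is that most of the critical points coincide at infinity and therefore count only once. The argument principle doubles this saving.

The same phenomenon occurs for a two-plane lens: when $g_2$ is much larger than $g_1$, almost all of the critical points lie over infinity. However, the images are now fixed points of a multivalued correspondence, and Fatou's theorem does not apply. Theorem \ref{thm:Fatou} takes its place. Its proof uses the immersed surface in $\CP^2$ introduced in \cite{LRZ}. In that paper the Thom conjecture is applied to the closed surface, and all critical points contribute to the bound. We cut the surface open along the line at infinity and apply Rudolph's slice-Bennequin inequality \cite{Rudolph}. The critical points over infinity then add positive crossings to the boundary braid and strengthen the inequality. (Braids were used earlier to restrict real algebraic curves, notably by Orevkov \cite{Orevkov}.)

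Theorem \ref{thm:general} uses the algebraic method of \cite{Pet97}, \cite{Perry}, \cite{KLP}, in which a variable and its conjugate are treated as independent. We eliminate all planes but the $i$th while omitting one of the conjugate equations. This produces a polynomial whose degree in $\ol z$ is bounded independently of $g_i$, to which \eqref{eq:LRZ} can be applied.

\subsection{Outline of the paper}

Section \ref{sec:Fatou} recalls the results that we need from \cite{LRZ} and \cite{Rudolph} and proves Theorem \ref{thm:Fatou}. In Section \ref{sec:two} we compute the degrees of the discriminants of two polynomials attached to a two-plane lens and deduce Theorem \ref{thm:two}. Section \ref{sec:general} contains the proof of Theorem \ref{thm:general}. Throughout, $h^*(w)=\ol{h(\ol w)}$.

\section{Critical points at infinity}\label{sec:Fatou}

\subsection{Preliminaries}

\subsubsection{The quotient by conjugation}

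The involution $\tau(z,w)=(\ol w,\ol z)$ of $\hC\times\hC$ fixes the sphere $L=\{w=\ol z\}$. The map
\[
\Psi(z,w)=(\sigma_1,\sigma_2)=(\ol z+w,\ \ol zw)
\]
extends to a smooth map $\hC\times\hC\to\CP^2$ whose fibers are the orbits of $\tau$. We call $t=\sigma_2/\sigma_1$ the \emph{direction} of a point, and we use $t$ as a coordinate on the line at infinity $H\subset\CP^2$. Thus $\Psi(z,\infty)$ has direction $\ol z$, and $\Psi(\infty,w)$ has direction $w$. For $\alpha\in\CC$, let $H_\alpha$ be the line $\sigma_2-\alpha\sigma_1+\alpha^2=0$. Its equation pulls back under $\Psi$ to
\be\label{eq:line}
(w-\alpha)(\ol z-\alpha)=0 .
\ee
The following is contained in \cite[Lemmas 2.1--2.5]{LRZ}.

\begin{lemma}[generic curves]\label{lem:generic}
Let $n>m\geq1$. Among the polynomials of degree at most $n$ in $z$ and at most $m$ in $w$, there is an open dense set of polynomials $f$ of bidegree $(n,m)$ with the following properties. The zero curve $C\subset\hC\times\hC$ is smooth and connected, misses $(\infty,\infty)$, and meets $L$ transversally in a finite number $N$ of points. The map $\Psi|_C$ is an immersion whose only multiple points are $(n^2+m^2-N)/2$ transverse double points.
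\end{lemma}

Nondegenerate zeros persist, with their orientation, under small perturbations. Hence \eqref{eq:LRZ}, which is \cite[Thm. 1.1]{LRZ}, has the following consequence.

\begin{lemma}\label{lem:LRZ}
If $n>m\geq1$, $\deg_zf\leq n$ and $\deg_wf\leq m$, then $f(z,\ol z)$ has at most $(4m+1)n-5m$ nondegenerate zeros.
\end{lemma}

\subsubsection{Closed braids}

Suppose that $n$ distinct points $u_1(s),\dots,u_n(s)\in\CC$ move smoothly as $s$ runs once around a circle $|s|=R$, and return to their original positions up to a permutation. The points $(s,u_i(s))$, projected radially to the unit sphere of $\CC^2$, form a closed braid on $n$ strands. Its exponent sum $e$ is the winding number of $\prod_{i\neq j}(u_i-u_j)$ about the origin. The next result is due to Rudolph \cite{Rudolph} and rests on work of Kronheimer and Mrowka.

\begin{lemma}[The slice-Bennequin inequality]\label{lem:SB}
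Let $F$ be a compact oriented surface without closed components, smoothly and properly embedded in the $4$-ball. If $\partial F$ is a closed braid on $n$ strands with exponent sum $e$, then $\chi(F)\leq n-e$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:Fatou}}

Write $f=a(w)z^n+\cdots=b(z)w^m+\cdots$. By hypothesis $\deg a=m$ and $\deg b=n$, and the zero curve $C$ misses $(\infty,\infty)$. Replacing $w$ by $w+\varepsilon$ moves the zeros of $a$ and changes neither $b$ nor $c$. So we may assume that no zero of $a$ is conjugate to a zero of $b$.

\emph{Step 1. Reduction to a generic curve.}
Let $T'\subset\CC$ be a union of disjoint closed disks, centered at the conjugates of the zeros of $b$ and containing no zero of $a$. Let $T$ be the union of the concentric disks of half the radius. Fix also a closed disk $\Delta$ that misses $T'$ and the zeros of $a$.

Choose $M$ so that $\min\{|z|,|w|\}<M$ on $C$. A point of $C$ where $|\sigma_1|$ is large is of one of two kinds. For the \emph{first kind}, $|z|<M$, $w$ is large and $z$ is near a zero of $b$. For the \emph{second kind}, $|w|<M$, $z$ is large and $w$ is near a zero of $a$. We can therefore fix $R>10M$ so large that the following hold.
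\begin{itemize}
\item[(i)] If $|\sigma_1|\geq R$, then points of the first kind have direction in the interior of $T$, and points of the second kind have direction outside $T'\cup\Delta$.
\item[(ii)] The lines $H_\alpha$ with $\alpha\in\Delta$ miss the closed set $U=\{|\sigma_1|\geq R,\ t\in T'\}\subset\CP^2$.
\item[(iii)] On the annulus $\mathcal A=\{R-2M\leq|w|\leq R+2M\}$ the roots $\phi_i$ are distinct, with $|\phi_i|<M$ and $|\phi_i'|<1/2$. The disk $|w|<R-2M$ contains exactly $c$ zeros of $D$ and $m$ zeros of $a$, counted with multiplicity.
\end{itemize}
The bound on $\phi_i'$ follows from Cauchy's estimate, since the roots are bounded and unbranched for large finite $w$.

With $M$ and $R$ fixed, these conditions are stable under small perturbations of $f$. We perturb $f$ so that it satisfies Lemma \ref{lem:generic} and so that $a$ has simple zeros, and we keep the same notation. The new discriminant may have further zeros beyond $\mathcal A$, and $c$ keeps its old value. It suffices to bound the number $N$ of zeros of the new $f(z,\ol z)$, and the number $N_-$ of those that are sense-reversing.

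\emph{Step 2. The braid at infinity.}
Let $C_\infty\subset C$ be the set of points of the first kind with $|\sigma_1|\geq R$, and let $C_0$ be the closure of $C\setminus C_\infty$. Over $\mathcal A$, the curve $C$ is an unbranched covering. By (iii), $|\sigma_1|$ increases strictly along each lift of a radial segment of $\mathcal A$, from a value below $R$ to a value above $R$. Hence $C_0$ deformation retracts to $C\cap\{|w|\leq R-2M\}$. Since $C$ is smooth, the zeros of $D$ count the ramification of $w$, and the Riemann--Hurwitz formula gives
\be\label{eq:chi0}
\chi(C_0)=n-c .
\ee

Let $|s|=R$ and $0\leq\lambda\leq1$. The roots $\phi_i$ are single-valued on $|w-s|\leq M$, and $z\mapsto\phi_i(s-\lambda\ol z)$ is a contraction of the disk $|z|\leq M$. Denote its fixed point by $z_i=z_i(s,\lambda)$. These $n$ points are distinct, because $z_i=z_j$ would force $\phi_i=\phi_j$ at the point $s-\lambda\ol{z_i}$. So the winding number of $\prod_{i\neq j}(z_i-z_j)$ along $|s|=R$ does not depend on $\lambda$. At $\lambda=0$ it equals $c-2m(n-1)$, by \eqref{eq:disc} and (iii).

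For $\lambda=1$, the points $(z_i,s-\ol{z_i})$ are exactly the points of $\partial C_0$ at which $\sigma_1=s$. Their $\sigma_2$-coordinates $u_i=\ol{z_i}(s-\ol{z_i})$ satisfy
\[
u_i-u_j=\ol{(z_i-z_j)}\,(s-\ol{z_i}-\ol{z_j}).
\]
The second factor has argument close to that of $s$, and the conjugation in the first factor reverses the winding. Thus $\Psi(\partial C_0)$ is a closed braid on $n$ strands with exponent sum
\be\label{eq:writhe}
e=n(n-1)+2m(n-1)-c .
\ee
Its strands are coherently oriented, since $\arg w$ increases along $\partial C_0$.

\emph{Step 3. Removing the other ends.}
The surface $\Psi(C)$ also meets $H$ at the $m$ points $\Psi(\infty,w)$ with $a(w)=0$. Near such a point, $1/z$ is a coordinate on $C$, and the local equation $1/\sigma_1$ of $H$ is asymptotic to $1/\ol z$. So these intersections are transverse and negative. We cancel them with the help of $m$ lines.

Choose generic points $\alpha_1,\dots,\alpha_m\in\Delta$. By \eqref{eq:line}, each line $H_{\alpha_k}$ meets $\Psi(C)$ transversally in $n+m$ points. The union of $\Psi(C)$ and these lines is an immersed oriented surface whose only multiple points are $p$ transverse double points, where
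\be\label{eq:p}
2p=(n^2+m^2-N)+2m(n+m)+m(m-1).
\ee
None of the double points lies in $U\cup H$. For those on the lines, this follows from (i) and (ii). A double point of $\Psi(C)$ itself comes from two points $x,\tau x\in C$. If $|\sigma_1|\geq R$ there, then $x$ and $\tau x$ are of different kinds and have the same direction, contrary to (i).

In a small ball around each double point, replace the two disks by an annulus, compatibly with the orientations. This is possible for either sign of the double point, and it lowers the Euler characteristic by $2$.

Next, each line $H_{\alpha_k}$ meets $H$ positively at $t=\alpha_k$. Join these $m$ points to the $m$ negative intersection points by disjoint arcs in the connected set $H\setminus T'$. For each arc, remove small disks of the surface around the two endpoints, and glue in the boundary of a thin normal disk bundle of $H$ over the arc. The two signs are opposite, so the result is oriented. Each tube lowers the Euler characteristic by $2$.

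We obtain a closed, connected, oriented, smoothly embedded surface $\Sigma\subset\CP^2$ such that
\[
\Sigma\cap U=\Psi(C_\infty)\qquad\text{and}\qquad\Sigma\cap H\subset\Psi(C_\infty).
\]
Let $F$ be the closure of $\Sigma\setminus\Psi(C_\infty)$. It has no closed components, because $\Sigma$ is connected. The $m$ lines contribute $2m$ to its Euler characteristic and the $m$ tubes contribute $-2m$, so by \eqref{eq:chi0},
\be\label{eq:chiF}
\chi(F)=n-c-2p .
\ee

\emph{Step 4. The count.}
The points of $\Sigma$ whose direction is not in the interior of $T'$ form a bounded subset of $\CC^2$. Hence there is a compact domain $W\subset\CC^2$, bounded by a smooth radial graph over the unit sphere, with the following three properties. It coincides with $\{|\sigma_1|\leq R\}$ in the directions of $T$, it contains this set in the directions of $T'$, and its interior contains the bounded set just mentioned. By (i), $\Sigma\cap W=F$, and $\Sigma$ meets $\partial W$ transversally along the braid of Step 2. There is a diffeomorphism of $W$ onto the unit ball that restricts to the radial projection on $\partial W$.

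Lemma \ref{lem:SB} and \eqref{eq:chiF} now give $2p\geq e-c$. By \eqref{eq:writhe} and \eqref{eq:p}, this reads
\[
n^2+2mn+4m^2-m-N\ \geq\ n^2-n+2mn-2m-2c ,
\]
that is, $N\leq2c+n+m+4m^2$. Finally, the term $z^n\ol z^m$ dominates $f(z,\ol z)$ on large circles, so the argument principle gives $N-2N_-=n-m$. Therefore $N_-\leq c+m+2m^2$. \qed

\begin{remark}
If $p$ is a polynomial of degree $n\geq2$, the substitution $z\mapsto1/z$ turns $p(z)\ol z=1$ into $f(z,\ol z)=0$ with $f=z^nw-z^np(1/z)$. Here $m=1$ and $c=n-1$, so \eqref{eq:Fatou} gives $3n+3$. Thus Theorem \ref{thm:Fatou} recovers, up to an additive constant, the improvement from $5n-5$ to $3n-1$ obtained in \cite{KLP}.
\end{remark}

\section{The case of two planes}\label{sec:two}

\subsection{Reduction to a symmetric system}

Let $K=2$, and put $\beta=\beta_{12}$ and $\kappa=\sqrt{1-\beta}$. In the variables $z_1=x_1$ and $z_2=x_2/\kappa$, the system \eqref{eq:lens} becomes
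\be\label{eq:sym}
\ol{r_1(z_1)}=z_1-\kappa z_2,\qquad \ol{r_2(z_2)}=z_2-\kappa z_1 ,
\ee
where $r_1=\beta\rho_1$ and $r_2(z)=\frac{\beta}{\kappa}\bigl(\rho_2(\kappa z)+\ol y\bigr)$. From now on we allow $r_j=p_j/q_j$ to be any rational function of degree $g_j$ that has simple poles and is finite at infinity, with $q_j$ monic. The problem is then symmetric in the two planes.

The letters $\xi$ and $\eta$ will denote poles of $r_1$ and $r_2$, respectively. Let $\psi_\xi$ and $\chi_\eta$ be the branches of $r_1^{-1}$ and $r_2^{-1}$ near infinity with $\psi_\xi(\infty)=\xi$ and $\chi_\eta(\infty)=\eta$. If $\nu\neq0$ is the residue of $r_2$ at $\eta$, then
\be\label{eq:inverse}
\chi_\eta(w)=\eta+\frac{\nu}{w}+O(w^{-2}),\qquad
\chi_\eta(w-\zeta)-\chi_\eta(w-\zeta')\sim\frac{\nu(\zeta-\zeta')}{w^2}
\ee
as $w\to\infty$, for bounded $\zeta\neq\zeta'$. The same holds for $\psi_\xi$. We also put $S(\zeta)=\kappa\,r_2^*(\zeta/\kappa)$.

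Suppose that \eqref{eq:sym} has $N$ nondegenerate solutions. They persist under small perturbations of $r_1$ and $r_2$, so we may assume the following.
\begin{itemize}
\item[(G1)] For each $\xi$, the equation $S(\zeta)=\beta\xi-r_1^*(\infty)$ has $g_2$ distinct finite roots.
\item[(G2)] For each $\xi$ and $\eta$, the equation $r_1^*(v)=\xi-\kappa\eta$ has $g_1$ distinct finite roots.
\item[(G3)] At each of the $N$ solutions, $|r_1'(z_1)|\neq1$.
\end{itemize}
Indeed, (G1) and (G2) are open conditions that can be achieved by adding small constants to $r_1$ and $r_2$. For (G3), follow one solution $(z_1^0,z_2^0)$ as the parameters vary. Then $|r_1'(z_1)|^2-1$ is a real-analytic function of the parameters. It is not identically zero, because replacing $r_1$ by $r_1+\varepsilon(r_1-r_1(z_1^0))$ keeps the solution in place and multiplies $r_1'$ by $1+\varepsilon$.

We shall attach two polynomials to \eqref{eq:sym}, one for each plane. In both cases we find $n$ distinct roots $\phi_i(w)$ near $w=\infty$, with $|\phi_i-\phi_j|\asymp|w|^{-e_{ij}}$. Then $D\not\equiv0$, and \eqref{eq:disc} gives
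\be\label{eq:c}
c=2m(n-1)-\sum_{i\neq j}e_{ij},
\ee
where the sum is over ordered pairs.

\subsection{The equation in the first plane}

\begin{prop}\label{prop:first}
If $g_1,g_2\geq2$, then
\[
N\leq4g_1^2g_2+5g_1g_2+4(g_1+g_2)^2+g_1+g_2+1 .
\]
\end{prop}

\begin{proof}
Solving the first equation of \eqref{eq:sym} for $z_2$ and substituting in the second, we obtain $G_1(z_1,\ol{z_1})=0$, where
\[
G_1(z,w)=\beta z-r_1^*(w)-S\bigl(w-r_1(z)\bigr).
\]
With $\theta$ running over the poles of $S$, the function
\[
f_1=G_1\cdot q_1^*(w)\prod_\theta\bigl((w-\theta)q_1(z)-p_1(z)\bigr)
\]
is a polynomial of bidegree $(n,m)=(g_1g_2+1,\ g_1+g_2)$. We have $n>m$, and the coefficient of $z^nw^m$ is $\beta$. The factor multiplying $G_1$ does not vanish at a solution of \eqref{eq:sym}, so $f_1(z,\ol z)$ has at least $N$ nondegenerate zeros.

To find the roots of $f_1$ for large $w$, fix $\xi$ and substitute $z=\psi_\xi(w-\zeta)$. The equation $G_1=0$ becomes
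\[
S(\zeta)=\beta\,\psi_\xi(w-\zeta)-r_1^*(w),
\]
which is analytic in $\zeta$ and $1/w$. By (G1) and the implicit function theorem, it has $g_2$ solutions $\zeta(w)$ with distinct finite limits. They give $g_2$ roots tending to $\xi$, and by \eqref{eq:inverse} any two of these have $e_{ij}=2$.

Away from the poles of $r_1$, the function $G_1$ tends to $\beta z-r_1^*(\infty)-S(\infty)$. By (G1), the zero of this limit is not a pole of $r_1$, so it gives one more root. We have now found all $n$ roots, and $e_{ij}=0$ for roots with different limits. By \eqref{eq:c},
\[
c=2g_1g_2(g_1+g_2)-2g_1g_2(g_2-1)=2g_1g_2(g_1+1),
\]
and the proposition follows from Theorem \ref{thm:Fatou}.
\end{proof}

\subsection{The equation in the second plane}

The term $4m^2$ in \eqref{eq:Fatou} makes Proposition \ref{prop:first} ineffective when $g_2$ is much larger than $g_1^2$. In that range we use a polynomial whose degree in $w$ does not depend on $g_2$.

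\begin{prop}\label{prop:second}
For all $g_1,g_2\geq1$,
\[
N\leq(9g_1^2+5)g_2+4g_1^4+4g_1^3+5g_1^2+5g_1+1 .
\]
\end{prop}

\begin{proof}
Define rational functions of $(z,w)$ by
\[
v=\frac{w-r_2(z)}{\kappa},\qquad x=\kappa z+r_1^*(v),\qquad G_2=v-\kappa w-r_1(x).
\]
Let $(z,w)=(z_2,\ol{z_2})$. The second equation of \eqref{eq:sym} says that $z_1=\ol v$, and the first then says that the function $h=\ol v-x$ vanishes. So the $N$ solutions give $N$ nondegenerate zeros of $h$. On $w=\ol z$ we have $\ol h=v-\kappa w-r_1(\ol v)$, and hence near such a zero
\[
G_2=\ol h+r_1(\ol v)-r_1(\ol v-h)=\ol h+r_1'(z_1)\,h+o(|h|).
\]
By (G3), these points are nondegenerate zeros of $G_2(z,\ol z)$.

To clear the denominators, put
\[
B=\prod_\xi\bigl((w-\kappa\ol\xi)\,q_2(z)-p_2(z)\bigr),\qquad A=xB,\qquad
f_2=G_2\cdot q_2(z)\prod_\xi(A-\xi B).
\]
Here $B$ and $A$ are polynomials of bidegrees $(g_1g_2,g_1)$ and $(g_1g_2+1,g_1)$, with top coefficients $1$ and $\kappa$. Since $(v-\kappa w)q_2=(\beta wq_2-p_2)/\kappa$, it follows that $f_2$ is a polynomial of bidegree
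\[
(n,m)=\bigl((g_1^2+1)g_2+g_1,\ g_1^2+1\bigr),
\]
in which $z^nw^m$ has coefficient $\beta\kappa^{g_1-1}$. The factor multiplying $G_2$ does not vanish at a solution of \eqref{eq:sym}, so $f_2(z,\ol z)$ has at least $N$ nondegenerate zeros.

For large $w$ the roots of $f_2$ fall into three families. In each case they are obtained from the implicit function theorem, applied to an equation that is analytic in $1/w$.

(a) Fix $\xi$ and $\eta$, and substitute $z=\chi_\eta(w-\kappa v)$ with $v$ as the unknown. Then $G_2=0$ provided that
\[
\kappa\,\chi_\eta(w-\kappa v)+r_1^*(v)=\psi_\xi(v-\kappa w).
\]
At $w=\infty$ this is the equation in (G2). Letting $\xi$ vary, we obtain $g_1^2$ solutions $v(w)$ with distinct finite limits. They give $g_1^2$ roots $z=\eta+\nu/w+O(w^{-2})$, and by \eqref{eq:inverse} any two of these have $e_{ij}=2$.

(b) Fix $\eta$ and put $v=\kappa w+u$, so that $z=\chi_\eta(\beta w-\kappa u)$. The equation becomes $u=r_1\bigl(\kappa z+r_1^*(\kappa w+u)\bigr)$. By (G2), the point $\kappa\eta+r_1^*(\infty)$ is not a pole of $r_1$, so there is a bounded solution $u(w)$. It gives a root $z=\eta+\nu/(\beta w)+O(w^{-2})$. Since $\beta\neq1$, we have $e_{ij}=1$ between this root and each root in (a) that tends to $\eta$.

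(c) Fix $\xi$, and let $z$ stay away from the poles of $r_2$. Then $v$ and $v-\kappa w$ tend to infinity, and the equation $\kappa z+r_1^*(v)=\psi_\xi(v-\kappa w)$ has a solution tending to $(\xi-r_1^*(\infty))/\kappa$. By (G2), this limit is not a pole of $r_2$.

The three families contain $g_1^2g_2+g_2+g_1=n$ distinct roots, and
\[
\sum_{i\neq j}e_{ij}=g_2\bigl(2g_1^2(g_1^2-1)+2g_1^2\bigr)=2g_1^4g_2 .
\]
This cancels the leading term of $2m(n-1)$ in \eqref{eq:c} and leaves
\[
c=(4g_1^2+2)g_2+2(g_1^2+1)(g_1-1).
\]
Substituting in \eqref{eq:Fatou} gives the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

By the symmetry of \eqref{eq:sym}, we may assume that $g_1\leq g_2$. If $g_2<g_1^2$, then $g_1\geq2$ and $4g_2^2\leq4g_1^2g_2$, and Proposition \ref{prop:first} gives $N\leq8g_1^2g_2+20g_1g_2$. If $g_2\geq g_1^2$, then
\[
4g_1^4\leq4g_1^2g_2,\qquad 4g_1^3\leq4g_1g_2,\qquad 5g_2+5g_1^2+5g_1+1\leq16g_1g_2 ,
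\]
and Proposition \ref{prop:second} gives $N\leq13g_1^2g_2+20g_1g_2$. \qed

\section{Linear growth for any number of planes}\label{sec:general}

The system \eqref{eq:lens} is linear and triangular in the quantities $\ol{\rho_k(x_k)}$, with nonzero diagonal coefficients. Solving for them, we bring it to the form
\be\label{eq:system}
\ol{r_j(z_j)}=\ell_j(z_1,\dots,z_K),\qquad1\leq j\leq K,
\ee
where $z_j=x_j$, $r_j=\rho_j$, and the $\ell_j$ are affine functions. Theorem \ref{thm:general} therefore follows from the next result.

\begin{thm}\label{thm:system}
Let $r_j$ be rational functions of degree $g_j\geq1$, and let $\ell_j$ be arbitrary complex affine functions. Fix $i$, and put $m=P_i^2$ and $n=(g_i+1)P_i^2$. Then \eqref{eq:system} has at most $(4m+1)n-5m$ nondegenerate solutions.
\end{thm}

\subsection{Elimination}

Introduce independent variables $w=(w_1,\dots,w_K)$ and put
\[
F_j=r_j(z_j)-\ell_j^*(w),\qquad \tilde F_j=r_j^*(w_j)-\ell_j(z).
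\]
A solution $z^0$ of \eqref{eq:system} gives a common zero $(z^0,\ol{z^0})$ of these $2K$ functions. Up to sign, the real Jacobian of \eqref{eq:system} equals their complex Jacobian. Let $J$ be the minor of the latter formed from the functions $F_j,\tilde F_j$ and the variables $z_j,w_j$ with $j\neq i$. Fix $N$ nondegenerate solutions.

\begin{lemma}\label{lem:minor}
After an arbitrarily small perturbation of the $\ell_j$, we have $J\neq0$ at each of the $N$ solutions.
\end{lemma}

\begin{proof}
Along one solution $z^0$, the minor $J$ is a real-analytic function of the coefficients of the $\ell_j$, and it suffices to show that it is not identically zero. Replace each $\ell_j$ by $\ell_j+\varepsilon(z_j-z_j^0)$ with $\varepsilon$ real. The solution stays in place, and $J$ becomes a polynomial in $\varepsilon$ with leading term $\pm\varepsilon^{2K-2}$.
\end{proof}

We now omit the equation $\tilde F_i=0$. Let $V\subset\CC^{2K}$ be the algebraic set defined by the other $2K-1$ equations, after clearing denominators, and let $\pi(z,w)=(z_i,w_i)$.

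\begin{lemma}\label{lem:branch}
Near each of the $N$ points $(z^0,\ol{z^0})$, the set $V$ is a smooth curve, and $\pi$ maps it isomorphically onto a smooth branch transverse to $L$.
\end{lemma}

\begin{proof}
Since $J\neq0$, the equations with $j\neq i$ determine the variables with $j\neq i$ locally as holomorphic functions of $(z_i,w_i)$. These equations are invariant under $(z,w)\mapsto(\ol w,\ol z)$, so by uniqueness $w_i=\ol{z_i}$ implies $w=\ol z$. Substituting in $F_i$ gives a holomorphic function $h(z_i,w_i)$, and $V$ is locally a graph over $\{h=0\}$. The equation $h(z_i,\ol{z_i})=0$ is the conjugate of the equation that remains of \eqref{eq:system} after the other variables are eliminated. Its zero is therefore nondegenerate, that is, $|h_{z_i}|\neq|h_{w_i}|$ there. This is the required transversality.
\end{proof}

Let $X_1,\dots,X_s$ be the irreducible components of $V$ through the $N$ points. By Lemma \ref{lem:branch} they are curves, and $\pi$ is nonconstant on each of them. Let $f_\nu$ be the irreducible polynomial defining the closure of $\pi(X_\nu)$, and let $k_\nu$ be the degree of $\pi$ on $X_\nu$.

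\begin{lemma}\label{lem:degree}
We have $\sum k_\nu\deg_{w_i}f_\nu\leq m$ and $\sum k_\nu\deg_{z_i}f_\nu\leq n$.
\end{lemma}

\begin{proof}
For generic $\alpha\in\CC$, the first sum is the number of points of $\bigcup X_\nu$ with $z_i=\alpha$. These points lie on no other component of $V$, so they are isolated in $V\cap\{z_i=\alpha\}$. After clearing denominators, each of the two equations with index $j\neq i$ has total degree at most $g_j+1$. The equation $F_i=0$ becomes linear once $z_i$ is fixed. By Bezout's theorem for isolated solutions, there are at most $\prod_{j\neq i}(g_j+1)^2=m$ such points. For the second sum we fix $w_i$ instead. The equation $F_i=0$ then has degree at most $g_i+1$, and the bound becomes $(g_i+1)m=n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:system}}

Each of the $N$ solutions determines a smooth branch, transverse to $L$, of one of the curves $f_\nu=0$. Different solutions may determine the same branch, but at most $k_\nu$ of them can do so. Let $f$ be the product, over all $\nu$, of $k_\nu$ translates of $f_\nu$ by independently chosen small vectors in $\CC^2$.

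Every translate of one of these branches still meets $L$ transversally at a nearby point. For almost all choices of the vectors, none of the resulting points is a singular point of its own curve, because each curve has only finitely many singular points. Also, for almost all choices, none of them lies on any of the other curves. Indeed, translation by $(\zeta,\ol\zeta)$ moves the point freely in $L$, while each of the other curves meets $L$ in a set of measure zero. These points are therefore distinct nondegenerate zeros of $f(z,\ol z)$, and there are at least $N$ of them.

By Lemma \ref{lem:degree}, $f$ has degree at most $n$ in its first variable and at most $m$ in its second. Since $n>m\geq1$, Lemma \ref{lem:LRZ} gives $N\leq(4m+1)n-5m$. This proves Theorem \ref{thm:system}, and with it Theorem \ref{thm:general}. \qed

\end{document}
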